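\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\1{{\bf 1}}
\def\sE{{\mathcal E}}
\def\sF{{\mathcal F}}
\def\sG{{\mathcal G}}
\def\bE{{\mathbb E}}
\def\bP{{\mathbb P}}
\def\eps{\varepsilon}
\def\wt{\widetilde}
\def\la{\langle}
\def\ra{\rangle}
\def\Diff{\mathrm{Diff}}
\def\HK{\mathrm{HK}}
\def\SHK{\mathrm{SHK}}
\def\GHK{\mathrm{GHK}}
\def\UHK{\mathrm{UHK}}
\def\UHKD{\mathrm{UHKD}}
\def\E{\mathrm{E}}
\def\J{\mathrm{J}}
\def\Sv{\mathrm{S}}
\def\Ch{\mathrm{Ch}}
\def\VD{\mathrm{VD}}
\def\RVD{\mathrm{RVD}}
\def\PI{\mathrm{PI}}

\begin{document}

\title[A direct proof of heat kernel estimates for jump processes]{A direct proof of heat kernel estimates for symmetric jump processes with mixed polynomial growths on metric measure spaces}
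\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bae, Kang, Kim and Lee characterized heat kernel estimates for symmetric pure jump processes on doubling spaces when the rate function of the jumps need not be comparable to the scale function. They also showed that, on a space carrying a diffusion with sub-Gaussian bounds, such estimates are equivalent to two-sided bounds on the jumping kernel. We give a short proof of their five main theorems. Our only inputs are the basic theory of Dirichlet forms and a general theorem on pointwise versions of heat kernels. In particular, we use neither the stability theorems of Chen, Kumagai and Wang, nor Harnack inequalities, nor Moser or De Giorgi iteration, nor truncated Dirichlet forms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic problem about a symmetric jump process is to read off its transition density $p(t,x,y)$ from its jumping kernel $J(x,y)$. Let $(M,d,\mu)$ be a doubling metric measure space, let $V(x,r)$ be the measure of the ball $B(x,r)$, and suppose that
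\begin{equation}\label{e:intro}
J(x,y)\asymp \frac1{V(x,d(x,y))\,\psi(d(x,y))}
\end{equation}
for a \emph{rate function} $\psi$ of polynomial growth. When the upper index of $\psi$ is less than $2$, Chen and Kumagai \cite{CK08} proved, under a uniformity assumption on the volume, that $p(t,x,y)\asymp V(x,\psi^{-1}(t))^{-1}\wedge tJ(x,y)$. Without the restriction on the index, this estimate was characterized in \cite{CKW1,GHH18}, and the parabolic Harnack inequality in \cite{CKW2}. Upper bounds under weaker assumptions on $J$ are studied in \cite{GHH}. Recently Murugan \cite{Mu26} showed that a capacity bound implies the cutoff Sobolev inequality required in \cite{CKW1}. This simplifies the hypotheses, while the passage to the heat kernel still rests on the earlier characterizations.

If $\psi$ grows fast, the time needed to leave a ball of radius $r$ is given by a \emph{scale function} $\Phi(r)$ that can be much smaller than $\psi(r)$, and an exponential term enters the estimates. For Euclidean spaces see \cite{Mi,BKKL1}. On metric measure spaces, Bae, Kang, Kim and Lee \cite{BKKL} obtained two sets of results. The first characterizes the new estimates by \eqref{e:intro}, the Poincar\'e inequality and mean exit times. Similar results were found independently in \cite{CKW3}. The second says that \eqref{e:intro} alone is enough, with an explicit $\Phi$, if $M$ carries a diffusion with sub-Gaussian bounds.

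The upper bound in \cite{BKKL} starts from the estimates of \cite{CKW1} for truncated processes, and is then improved by going back and forth between pointwise bounds and tail bounds. The near-diagonal lower bound, and the transfer of estimates from a subordinate diffusion to the given process, come from the stability theorem of \cite{CKW2}.

The purpose of this paper is to prove both sets of results directly. There are four steps. We list them together with the earlier ideas that they use.

\smallskip\noindent
\emph{Off-diagonal upper bound.} We stop the process when it leaves a ball or first makes a long jump (Lemma \ref{l:split}). One application of this bound, with the choice of step length in \eqref{e:rho}, gives all the exponential terms of \cite{BKKL} at once (Proposition \ref{p:off}). Splitting a path at half time and counting successive exits are classical \cite{Ba}. The separation of long jumps is a form of Meyer's decomposition as used in \cite{BGK}, and a weak tail bound is raised to a high power in \cite{GHL14,CKW1,BKKL}.

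\smallskip\noindent
\emph{On-diagonal upper bound.} The same lemma turns Nash's inequality on balls into a global bound (Proposition \ref{p:on}). The recursion in time is due to Kigami \cite{Ki}; see also \cite{CKW1}.

\smallskip\noindent
\emph{Lower bound.} We integrate Nash's logarithmic estimate \cite{Na,FS} in time. It shows that $p(s,x,z)$ is large for most $(s,z)$, and an average of the Chapman--Kolmogorov equation finishes the proof (Proposition \ref{p:nl}). No weighted Poincar\'e inequality and no regularity of $p$ is needed. For non-local logarithmic estimates compare \cite{DKP,CKW2}.

\smallskip\noindent
\emph{Exit times.} From the diffusion we build one H\"older cutoff function and test it against the dyadic truncations of a Green potential. The resulting geometric series bounds the exit time from below (Proposition \ref{p:S}). The inequality satisfied by the cutoff is modelled on the original cutoff Sobolev inequality of Barlow and Bass \cite{BB04} (see also \cite{An}), and we derive it from a Hardy inequality as in \cite{Fi}. Truncations of potentials go back to Stampacchia \cite{St}. A different argument without iteration, in another setting, is in \cite{Mu18}.

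\smallskip
The corollaries and applications in \cite{BKKL}, such as the versions with cutoff Sobolev or generalized capacity conditions and the law of the iterated logarithm, are not reproved here. For the second set of results we make explicit a convention on the domain of the Dirichlet form. It cannot be omitted (Remark \ref{r:domain}).

\medskip\noindent
{\it Notations}: The letters $c,C$ denote positive constants that depend only on the constants in the hypotheses and may change from line to line. We write $f\asymp g$ if $cg\le f\le Cg$. In integrals, $dx$ stands for $\mu(dx)$, and $\la\cdot,\cdot\ra$ is the pairing with respect to $\mu$. For a ball $B=B(x,r)$ we put $\kappa B:=B(x,\kappa r)$, and $\bar f_B$ is the mean of $f$ on $B$.

\section{Settings and Main results}

\subsection{Settings}

Let $(M,d)$ be a locally compact separable metric space whose balls are relatively compact. Let $\mu$ be a Radon measure with full support and $\mu(M)=\infty$. \emph{We always assume} $\VD(d_2)$, which is the upper bound in
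\[
c(R/r)^{d_1}\le V(x,R)/V(x,r)\le C(R/r)^{d_2},\qquad x\in M,\ 0<r\le R.
\]
The lower bound, with $d_1>0$, is called $\RVD(d_1)$. The chain condition $\Ch(A)$ means that for all $x,y\in M$ and $n\ge1$ there are points $x=z_0,z_1,\dots,z_n=y$ with $d(z_{i-1},z_i)\le Ad(x,y)/n$.

\begin{definition}
Let $g:(0,\infty)\to(0,\infty)$ be non-decreasing. It satisfies $L(\beta)$ if $g(R)/g(r)\ge c(R/r)^\beta$ for $0<r\le R$, and $U(\beta)$ if $g(R)/g(r)\le C(R/r)^\beta$ for $0<r\le R$. We write $L_a(\beta)$ or $L^a(\beta)$ if the first inequality is required only for $R<a$ or only for $r\ge a$, respectively. We say that $g$ has \emph{weak scaling} if it satisfies $L(\beta)$ and $U(\beta')$ for some $0<\beta\le\beta'$.
\end{definition}

Put $g^{-1}(t):=\inf\{s>0:g(s)>t\}$. If $g$ has weak scaling, then so has $g^{-1}$, and $g(g^{-1}(t))\asymp t$, $g^{-1}(g(r))\asymp r$. In this case, summing over dyadic annuli gives
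\begin{equation}\label{e:tail}
\int_{B(x,r)^c}\frac{dy}{V(x,d(x,y))\,g(d(x,y))}\le \frac C{g(r)} .
\end{equation}
Throughout, $\psi$ has weak scaling with indices $\beta_1\le\beta_2$, and
\[
j(x,r):=\frac1{V(x,r)\psi(r)},\qquad j(x,0):=\infty .
\]
The scale function $\Phi$ has weak scaling with indices $\alpha_1\le\alpha_2$, and $\Phi\le\psi$. We set
\[
R_t:=\Phi^{-1}(t),\qquad \Phi_1(r,t):=\sup_{s>0}\Big[\frac rs-\frac t{\Phi(s)}\Big].
\]
If $\Phi$ satisfies $L^a(\delta)$, let $\wt\Phi(s):=c_U^{-1}\Phi(a)(s/a)^{\alpha_2}$ for $s<a$ and $\wt\Phi(s):=\Phi(s)$ for $s\ge a$, where $c_U$ is the constant in $U(\alpha_2)$. Then $\wt\Phi\le\Phi$, and $\wt\Phi$ satisfies $L(\delta)$ because $\alpha_2\ge\delta$. The functions $\wt\Phi_1$ and $F_1$ are obtained from $\wt\Phi$ and from the function $F$ below in the same way as $\Phi_1$ from $\Phi$.

\begin{definition}
Let $F$ be strictly increasing with weak scaling. The condition $\Diff(F)$ means that there is a conservative symmetric diffusion $Z$ on $M$ whose transition density satisfies, for all $s>0$ and $x,y\in M$,
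\[
\frac{c}{V(x,F^{-1}(s))}\1_{\{F(d(x,y))\le s\}}\le q(s,x,y)\le\frac{C}{V(x,F^{-1}(s))}e^{-cF_1(d(x,y),s)} .
\]
\end{definition}

Let $J(dx,dy)$ be a symmetric Radon measure on the complement of the diagonal in $M\times M$, and let $(\sE,\sF)$ be a regular Dirichlet form on $L^2(M,\mu)$ with
\[
\sE(f,g)=\iint (f(x)-f(y))(g(x)-g(y))\,J(dx,dy).
\]
We write $\sE(f):=\sE(f,f)$, and $\sE_B(f)$ for the same integral over $B\times B$. Let $X$ be the associated Hunt process, with semigroup $P_t$, lifetime $\zeta$ and exit times $\tau_D$. It is defined on the complement $M_0$ of a properly exceptional set, which may be enlarged as usual. Starting points of $X$ are always taken in $M_0$. A \emph{heat kernel} is a symmetric transition density satisfying the Chapman--Kolmogorov equation everywhere on $M_0$.

\begin{definition}
(i) $\J_\psi$ means that $J(dx,dy)=J(x,y)\,dx\,dy$ with $J(x,y)\asymp j(x,d(x,y))$. In $\J_{\psi,\le}$ only the upper bound on the density is required.

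(ii) $\E_\Phi$ means that $\bE^x\tau_{B(x,r)}\asymp\Phi(r)$ for $x\in M_0$ and $r>0$.

(iii) $\PI(\Phi)$ means that there is $\kappa\ge1$ such that $\int_B(f-\bar f_B)^2d\mu\le C\Phi(r)\sE_{\kappa B}(f)$ for all balls $B$ of radius $r$ and all bounded $f\in\sF$. By truncation it then holds for all $f\in\sF$.
\end{definition}

\begin{definition}
For $t>0$, $x,y\in M_0$ and $r=d(x,y)$, put
\[
\sG(W):=\frac1{V(x,R_t)}\wedge\Big(t\,j(x,r)+\frac{e^{-W}}{V(x,R_t)}\Big),
\]
and consider the lower bound
\begin{equation}\label{e:low}
p(t,x,y)\ge \frac c{V(x,R_t)}\1_{\{r\le\eta R_t\}}+c\,t\,j(x,r)\1_{\{r>\eta R_t\}} .
\end{equation}
Each of the following conditions means that a heat kernel $p$ exists and that, for some positive constants $c,C,\eta,a_U,a_L$, it satisfies the stated bounds for all $t,x,y$:
\begin{align*}
\UHKD(\Phi):&\quad p(t,x,x)\le C/V(x,R_t);\\
\UHK(\Phi):&\quad p(t,x,y)\le C\big(V(x,R_t)^{-1}\wedge t\,V(x,r)^{-1}\Phi(r)^{-1}\big);\\
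\UHK(\Phi,\psi):&\quad p(t,x,y)\le C\sG(a_U\Phi_1(r,t));\\
\HK(\Phi,\psi):&\quad p(t,x,y)\le C\sG(a_U\Phi_1(r,t))\ \text{ and \eqref{e:low}};\\
\SHK(\Phi,\psi):&\quad c\,\sG(a_L\Phi_1(r,t))\le p(t,x,y)\le C\sG(a_U\Phi_1(r,t));\\
\GHK(\Phi,\psi):&\quad p(t,x,y)\le C\sG\big(a_UF_1(r,F(R_t))\big)\ \text{ and \eqref{e:low}}.
\end{align*}
\end{definition}

Besides the elementary properties of Dirichlet forms, we use the following general facts. For the first three see \cite[Chapters 4 and 5]{FOT}; the fourth is \cite[Theorem 3.1]{BBCK}.
\begin{itemize}
\item[(F1)] (L\'evy system) If $J$ has a density, $T$ is a stopping time, and $f(s,x,y)\ge0$ vanishes for $x=y$, then
$\bE^x\sum_{s\le T}f(s,X_{s-},X_s)=2\,\bE^x\int_0^T\!\!\int f(s,X_s,y)J(X_s,y)\,dy\,ds$.
\item[(F2)] As $\sE$ has no killing part, on $\{\zeta<\infty\}$ the process eventually leaves every compact set as $t\uparrow\zeta$.
\item[(F3)] The process killed on leaving an open set $D$ has the regular Dirichlet form $(\sE,\sF_D)$, where $\sF_D$ consists of the functions in $\sF$ vanishing q.e.\ off $D$. We denote its semigroup by $P^D_t$. Its resolvent satisfies $\sE(U^D_\lambda h,g)+\lambda\la U_\lambda^Dh,g\ra=\la h,g\ra$ for $h\in L^2$ and $g\in\sF_D$.
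\item[(F4)] If the semigroup of a regular Dirichlet form has $L^1\to L^\infty$ norm at most $m(t)$, with $m$ continuous, then outside a properly exceptional set it has a heat kernel bounded by $m(t)$.
\end{itemize}

\subsection{Main results}

The five theorems below are, in order, Theorems 2.13, 2.14, 2.16, 2.17 and 2.19 of \cite{BKKL}. In all of them $r=d(x,y)$.

\begin{thm}\label{t:1}
Assume $\J_{\psi,\le}$, $\UHKD(\Phi)$ and $\E_\Phi$. Let $\delta>1$ and $a,T\in(0,\infty)$.

{\rm(i)} If $\Phi$ satisfies $L_a(\delta)$, then $p(t,x,y)\le C\sG(a_U\Phi_1(r,t))$ for $t\le T$. If $\Phi$ satisfies $L(\delta)$, this holds for all $t>0$.

{\rm(ii)} If $\Phi$ satisfies $L^a(\delta)$, then $p(t,x,y)\le C\sG(a_U\wt\Phi_1(r,t))$ for $t\ge T$.
\end{thm}

\begin{thm}\label{t:2}
Assume $\RVD(d_1)$ and $\alpha_1>1$. The following are equivalent.

$(1)$ $\UHK(\Phi,\psi)$ holds and $X$ is conservative.

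$(2)$ $\J_{\psi,\le}$ and $\UHK(\Phi)$ hold and $X$ is conservative.

$(3)$ $\J_{\psi,\le}$, $\UHKD(\Phi)$ and $\E_\Phi$ hold.
\end{thm}

\begin{thm}\label{t:3}
Assume $\Ch(A)$, $\J_\psi$, $\E_\Phi$ and $\PI(\Phi)$. Then assertions {\rm(i)} and {\rm(ii)} of Theorem \ref{t:1} hold. In the same ranges of $t$, we have $p(t,x,y)\ge c\,\sG(a_L\Phi_1(r,t))$ in case {\rm(i)} and $p(t,x,y)\ge c\,\sG(a_L\wt\Phi_1(r,t))$ in case {\rm(ii)}.
\end{thm}

\begin{thm}\label{t:4}
Assume $\RVD(d_1)$ and $\alpha_1>1$. The following are equivalent.

$(1)$ $\HK(\Phi,\psi)$ holds.

$(2)$ $\J_\psi$, $\PI(\Phi)$ and $\UHK(\Phi)$ hold and $X$ is conservative.

$(3)$ $\J_\psi$, $\PI(\Phi)$ and $\E_\Phi$ hold.

\noindent Under $\Ch(A)$ they are also equivalent to

$(4)$ $\SHK(\Phi,\psi)$ holds.
\end{thm}

In the last theorem the scale function is not given in advance. It is defined by
\begin{equation}\label{e:Phi}
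\frac{F(r)}{\Phi(r)}=\int_0^r\frac{dF(s)}{\psi(s)}=\int_0^{F(r)}\frac{ds}{\psi(F^{-1}(s))},
\end{equation}
and a statement about this $\Phi$ includes the finiteness of the integral. Here the form is taken on its natural domain,
\begin{equation}\label{e:dom}
\sF=\{f\in L^2(M,\mu):\sE(f)<\infty\}.
\end{equation}
This convention is implicit in \cite{BKKL}, where cutoff functions of a subordinate diffusion are used for $X$. It loses nothing, because assertion (3) below forces \eqref{e:dom}; see Remark \ref{r:domain}.

\begin{thm}\label{t:5}
Assume $\RVD(d_1)$, $\Diff(F)$ and \eqref{e:dom}. The following are equivalent.

$(1)$ $\J_\psi$ holds.

$(2)$ $\GHK(\varphi,\psi)$ holds for some non-decreasing $\varphi$ satisfying $U(\delta_2)$ with some $\delta_2>0$.

$(3)$ $\GHK(\Phi,\psi)$ holds for the function $\Phi$ in \eqref{e:Phi}.

\noindent If this $\Phi$ satisfies $L(\alpha_1)$ with $\alpha_1>1$ and $\Ch(A)$ holds, they are also equivalent to

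$(4)$ $\SHK(\Phi,\psi)$ holds.
\end{thm}

\section{Heat kernel estimates and stability on general metric measure spaces}

\subsection{Implications of the survival estimate}

Instead of $\E_\Phi$ we work with the \emph{survival estimate} $\Sv_\Phi$: there is $b>0$ such that
\[
\bE^x\exp\big(-\tau_{B(x,r)}/\Phi(r)\big)\le e^{-b},\qquad x\in M_0,\ r>0 .
\]

\begin{lemma}\label{l:ES}
$\E_\Phi$ implies $\Sv_\Phi$. Conversely, $\Sv_\Phi$, $\UHKD(\Phi)$ and $\RVD(d_1)$ imply $\E_\Phi$.
\end{lemma}

\begin{proof}
Let $B=B(x,r)$. By $\E_\Phi$ and the Markov property, $c\Phi(r)\le\bE^x\tau_B\le t+C\Phi(r)\bP^x(\tau_B>t)$. The choice $t=c\Phi(r)/2$ gives $\Sv_\Phi$.

Conversely, $\Sv_\Phi$ and Jensen's inequality give $\bE^x\tau_B\ge b\Phi(r)$. For any heat kernel, the Cauchy--Schwarz inequality and the $L^2$-contractivity of the semigroup give
\begin{equation}\label{e:CS}
p(s,z,y)\le \big(p(t,z,z)\,p(t,y,y)\big)^{1/2},\qquad s\ge t .
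\end{equation}
Hence $\bP^z(X_t\in B)\le CV(x,r)/V(x,R_t)\le1/2$ for all $z\in B$, if $t$ is a large multiple of $\Phi(r)$. Therefore $\bE^x\tau_B\le2t$.
\end{proof}

Let $\sigma_\rho$ be the time of the first jump longer than $\rho$, and define
\[
\pi(r,t):=\sup_{x}\bP^x(\tau_{B(x,r)}\le t),\qquad
\pi_\rho(r,t):=\sup_x\bP^x(\tau_{B(x,r)}\le t,\ \tau_{B(x,r)}<\sigma_\rho).
\]

\begin{lemma}\label{l:cross}
Assume $\J_{\psi,\le}$ and $\Sv_\Phi$. Then $X$ is conservative, and for all $r,\rho,t>0$, with $n=\lfloor r/(2\rho)\rfloor$,
\begin{equation}\label{e:cross}
\pi_\rho(r,t)\le \pi(\rho,t)^n\wedge e^{t/\Phi(\rho)-bn},\qquad
\pi(r,t)\le\pi_\rho(r,t)+\frac{Ct}{\psi(\rho)} .
\end{equation}
In particular,
\begin{equation}\label{e:tight}
\lim_{K\to\infty}\sup_{t>0}\pi(KR_t,t)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $T_0=0$, and let $T_{i+1}$ be the first exit time after $T_i$ from $B(X_{T_i},\rho)$. By the strong Markov property, $\bP^x(T_i\le t)$ is at most $\pi(\rho,t)^i$, and also at most $e^{t/\Phi(\rho)}\bE^xe^{-T_i/\Phi(\rho)}\le e^{t/\Phi(\rho)-bi}$. Thus $T_i\to\infty$. By (F2), on $\{\zeta<\infty\}$ we have $T_i<\zeta$ for all $i$. So $X$ is conservative.

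If $s<T_n\wedge\sigma_\rho$, then $d(x,X_s)<2n\rho\le r$. Hence $\tau_{B(x,r)}<\sigma_\rho$ implies $T_n\le\tau_{B(x,r)}$, which proves the first bound. The second holds because $\bP^x(\sigma_\rho\le t)\le Ct/\psi(\rho)$ by (F1) and \eqref{e:tail}. For \eqref{e:tight}, take $\rho=\sqrt KR_t$ and use $\Phi\le\psi$.
\end{proof}

The next lemma gives both the off-diagonal and the on-diagonal upper bound. For an open set $U$, let $p^U(t,x,\cdot)$ denote the density of $\bP^x(X_t\in\cdot\,,\,t<\tau_U)$, when it exists.

\begin{lemma}\label{l:split}
Let $D\subset M$ be open, and suppose that $P^D_t$ has a heat kernel $p^D$, extended by zero off $D$. For open $U$, put $H_U(x,y):=\bE^x[p^D(t,X_t,y);\,\tau_U\le t<\tau_D]$. Then for all open $U,U'$,
\begin{equation}\label{e:split}
p^D(2t,x,y)\le\int p^{U\cap D}(t,x,z)\,p^{U'\cap D}(t,y,z)\,dz+H_U(x,y)+H_{U'}(y,x).
\end{equation}
If $\J_{\psi,\le}$ holds, $U=B(x,r)$ and $0<\rho\le r$, then
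\begin{equation}\label{e:H}
H_U(x,y)\le Ct\sup_{z\in U}j(z,\rho)+\pi_\rho(r,t)\sup_{z\in 3U\cap M_0}\big(p^D(t,z,z)\,p^D(t,y,y)\big)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $f=p^D(t,x,\cdot)\ge f_0=p^{U\cap D}(t,x,\cdot)$ and $g=p^D(t,y,\cdot)\ge g_0=p^{U'\cap D}(t,y,\cdot)$. Integrating $fg\le f_0g_0+(f-f_0)g+f(g-g_0)$ gives \eqref{e:split}.

For \eqref{e:H}, first consider the event $\{\tau_U<\sigma_\rho\}$. There $X_{\tau_U}\in3U$. The strong Markov property replaces $p^D(t,X_t,y)$ by $p^D(2t-\tau_U,X_{\tau_U},y)$, and \eqref{e:CS} gives the second term. By the strong Markov property at $\sigma_\rho$ and (F1), the remaining event contributes at most
\[
\bE^x\big[p^D(2t-\sigma_\rho,X_{\sigma_\rho},y);\,\sigma_\rho\le\tau_U\wedge t\big]
\le C\,\bE^x\int_0^{\tau_U\wedge t}j(X_s,\rho)\int p^D(2t-s,z,y)\,dz\,ds .
\]
The inner integral is at most $1$ by symmetry.
\end{proof}

Note that \eqref{e:split} is valid for any symmetric Hunt process with a heat kernel.

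\subsection{Proof of Theorem \ref{t:1}}

\begin{prop}\label{p:off}
Assume $\J_{\psi,\le}$, $\Sv_\Phi$ and $\UHKD(\Phi)$, and let $\delta>1$, $\Lambda>0$. Suppose that $t>0$ and $w:(0,\infty)\to(0,\infty)$ satisfy
\begin{equation}\label{e:w}
\frac t{\Phi(\rho)}\le\Lambda\Big(\frac s\rho\Big)^\delta w(s),\qquad 0<s\le\rho\le R_t .
\end{equation}
Put $W(r):=\sup_{s>0}[r/s-w(s)]$. Then $W(r)\le C$ for $r\le R_t$, and
\[
p(t,x,y)\le C\sG\big(a_UW(d(x,y))\big),\qquad x,y\in M_0 .
\]
The constants $C,a_U>0$ do not depend on $t$ or $w$.
\end{prop}

\begin{proof}
Write $R=R_t$ and $r=d(x,y)$. Call $s$ \emph{admissible} if $s=R$, or if $s<R$ and $w(s)\le r/s$. Then $W(r)\le\sup\{r/s: s\text{ admissible}\}$.

Let $r\le R$. For admissible $s<R$, \eqref{e:w} with $\rho=R$ gives $c\le\Lambda(s/R)^{\delta-1}$. So $W(r)\le C$, and the assertion follows from \eqref{e:CS} and $\UHKD(\Phi)$.

Let $r>R$. Then $tj(x,r)\le C/V(x,R)$, so it is enough to prove that
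\begin{equation}\label{e:goal}
p(t,x,y)\le Ctj(x,r)+\frac{C}{V(x,R)}e^{-a_Ur/s}\qquad\text{for all admissible }s .
\end{equation}
Fix an integer $n\ge2+4d_2/\beta_1$ and put $\ell=r/(4n)$. Apply Lemma \ref{l:split} at time $t/2$, with $D=M$, the disjoint balls $B(x,r/2)$ and $B(y,r/2)$, and the jump threshold $\ell$. The integral in \eqref{e:split} vanishes, and $\pi_\ell(r/2,t)\le\pi(\ell,t)^n$. Thus
\begin{equation}\label{e:power}
p(t,x,y)\le Ctj(x,r)+\frac C{V(x,R)}\Big(\frac rR\Big)^{d_2}\pi(\ell,t)^n .
\end{equation}
To estimate $\pi(\ell,t)$, let $u:=t/\psi(r)\le C(R/r)^{\beta_1}$ and use \eqref{e:cross} with
\begin{equation}\label{e:rho}
\rho:=Ks\vee ru^{1/(2\beta_2)},
\end{equation}
where $K\ge1$ satisfies $\Lambda K^{1-\delta}\le b/(16n)$. Since $\rho\ge ru^{1/(2\beta_2)}$ and $u\le C$, we have $t/\psi(\rho)\le Cu^{1/2}$. Since $\rho\ge Ks$, we have
\[
\frac t{\Phi(\rho)}\le C+\Lambda\Big(\frac s\rho\Big)^{\delta-1}\frac r\rho\le C+\frac{b\,r}{16n\rho};
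\]
here we used \eqref{e:w} if $\rho<R$, and $t\le C\Phi(R)$ otherwise. As $\ell/(2\rho)=r/(8n\rho)$, we conclude that
\[
\pi(\ell,t)\le Cu^{1/2}+Ce^{-br/(16n\rho)}\le Cu^{1/2}+Ce^{-cr/s}.
\]
Insert this in \eqref{e:power}. By the choice of $n$,
\[
\frac{(r/R)^{d_2}u^{n/2}}{V(x,R)}\le C\Big(\frac rR\Big)^{2d_2}u^{n/2-1}\,tj(x,r)\le Ctj(x,r).
\]
In the other term the factor $(r/R)^{d_2}\le(r/s)^{d_2}$ is absorbed by the exponential. This proves \eqref{e:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}]
By Lemma \ref{l:ES}, $\Sv_\Phi$ holds. For (i), take $w=t/\Phi$ in Proposition \ref{p:off}. Since $\Phi$ is non-decreasing, $L_a(\delta)$ implies $L_{a'}(\delta)$ for every finite $a'$. So \eqref{e:w} holds uniformly for $t\le T$, and for all $t$ under $L(\delta)$. For (ii), take $w=t/\wt\Phi$. Then \eqref{e:w} holds because $\wt\Phi\le\Phi$ and $\wt\Phi$ satisfies $L(\delta)$.
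\end{proof}

\subsection{Implications of $\PI(\Phi)$ and proof of Theorem \ref{t:3}}

\begin{lemma}\label{l:nash}
Assume $\PI(\Phi)$, and let $N=d_2/\alpha_1$. For every ball $B$ of radius $r$,
\begin{gather}
\|f\|_2^2\le C\Phi(\rho)\sE(f)+\frac{C_0}{\mu(B)}\Big(\frac r\rho\Big)^{d_2}\|f\|_1^2,\qquad f\in\sF_B,\ 0<\rho\le r,\label{e:nash}\\
\|P^B_t\|_{L^1\to L^\infty}\le \frac C{\mu(B)}\Big(1+\frac{\Phi(r)}t\Big)^N,\qquad t>0.\label{e:ultra}
\end{gather}
Moreover, $X$ has a heat kernel with values in $[0,\infty]$. It is the increasing limit of the heat kernels $p^{D_n}$ of a sequence of balls $D_n\uparrow M$.
\end{lemma}

\begin{proof}
Cover $B$ by balls $B_i$ of radius $\rho$ whose centers lie in $B$ and are $\rho$-separated. The balls $\kappa B_i$ have bounded overlap, and $\mu(B)\le C(r/\rho)^{d_2}\mu(B_i)$. Summing
$\int_{B_i}f^2\le C\Phi(\rho)\sE_{\kappa B_i}(f)+\mu(B_i)^{-1}(\int_{B_i}f)^2$ over $i$ gives \eqref{e:nash}.

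Let $f\in L^2(B)$ with $\|f\|_1=1$, and let $y(t)=\mu(B)\|P^B_tf\|_2^2$, which is non-increasing. As long as $y\ge2C_0$, we apply \eqref{e:nash} with $(r/\rho)^{d_2}=y/(2C_0)$ and get $y'\le-c\,y^{1+1/N}/\Phi(r)$. Thus $y(t)\le C(1+\Phi(r)/t)^N$, and \eqref{e:ultra} follows by duality.

By (F4) the kernels $p^{D_n}$ exist. They increase with $n$ almost everywhere in the last variable, and hence everywhere by the Chapman--Kolmogorov equation. The limit is a heat kernel by monotone convergence.
\end{proof}

\begin{prop}\label{p:on}
$\J_{\psi,\le}$, $\Sv_\Phi$ and $\PI(\Phi)$ imply $\UHKD(\Phi)$.
\end{prop}

\begin{proof}
Let $D=D_n$ and $m(t):=\sup_{x\in M_0}V(x,R_t)p^D(t,x,x)$. By \eqref{e:ultra}, $m(t)\le C_Dt^{-N}$ for $t\le1$. Apply Lemma \ref{l:split} with $y=x$, $U=U'=B(x,KR_t)$ and $\rho=R_t$, where $K\ge1$. The integral in \eqref{e:split} is at most $\|P^U_{t/2}\|_{L^1\to L^\infty}\le C_K/V(x,R_t)$. The first term of \eqref{e:H} obeys the same bound, and $\pi_\rho(KR_t,t)\le Ce^{-bK/2}$. Hence
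\[
m(2t)\le C_K+CK^{d_2/2}e^{-bK/2}m(t)\le C_K+2^{-N-1}m(t)
\]
for a large $K$ independent of $D$. It follows that $m(t)\le2C_K+2^{-(N+1)i}m(2^{-i}t)$ for every $i$. Let $i\to\infty$, and then $n\to\infty$.
\end{proof}

We shall twice use the following identity, in which $f,f'\in\mathbb R$ and $h,h'>0$:
\begin{equation}\label{e:picone}
(f-f')^2-(h-h')\Big(\frac{f^2}h-\frac{f'^2}{h'}\Big)=\Big(f\sqrt{h'/h}-f'\sqrt{h/h'}\Big)^2 .
\end{equation}

\begin{prop}\label{p:nl}
Assume $\J_{\psi,\le}$, $\Sv_\Phi$ and $\PI(\Phi)$. For every $K\ge1$ there is $c_K>0$ such that $p(t,x,y)\ge c_K/V(x,R_t)$ whenever $d(x,y)\le KR_t$.
\end{prop}

\begin{proof}
Constants in this proof may depend on $K$. By \eqref{e:tight} there is a ball $B=B(x,r)$ with $r\asymp R_t$ such that $y\in B$ and $\bP^z(X_s\in B)\ge1/2$ for $z\in\{x,y\}$ and $s\le t$. Put $D=2\kappa B$, $\lambda=1/\Phi(\kappa r)$ and
\[
\chi(z):=\lambda U^D_\lambda\1_D(z)=\bE^z[1-e^{-\lambda\tau_D}].
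\]
Then $0\le\chi\le\1_D$, and $\chi\ge c_0:=1-e^{-b}$ on $\kappa B$. By (F3), $\sE(\chi)\le\lambda\mu(D)\le C\mu(B)/t$.

For $s\in I:=[t/4,3t/4]$ and $0<\eps<1/16$, let
\[
u_s:=\mu(B)\,p(s,x,\cdot),\qquad v_s:=\log(1+u_s/\eps)\in\sF .
\]
By Proposition \ref{p:on}, $u_s$ solves the heat equation in $L^2$, and $u_s\le C$ on $B$. The bounded functions in $\sF$ form an algebra, so $\chi^2/(u_s+\eps)=\eps^{-1}\chi^2\big(1-u_s/(u_s+\eps)\big)$ lies in $\sF$. We use \eqref{e:picone} with the values of $f=\chi$ and $h=u_s+\eps$ at two points. Its right side is non-negative. If $f,f'\ge c_0$, then by $|2\sinh(\xi/2)|\ge|\xi|$ it is at least
\[
ff'\Big(\log\frac h{h'}-\log\frac f{f'}\Big)^2\ge\frac{c_0^2}2\log^2\frac h{h'}-(f-f')^2 .
\]
Therefore
\[
\frac d{ds}\int\chi^2v_s\,d\mu=-\sE\Big(u_s,\frac{\chi^2}{u_s+\eps}\Big)\ge\frac{c_0^2}2\sE_{\kappa B}(v_s)-2\sE(\chi).
\]
We integrate over $I$ and use $0\le v_s\le\log(1/\eps)+u_s$ and $\PI(\Phi)$. This gives
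\begin{equation}\label{e:log}
\int_I\iint_{B\times B}(v_s(z)-v_s(z'))^2\,dz\,dz'\,ds\le Ct\mu(B)^2\log(1/\eps).
\end{equation}

Since $u_s\le C$ on $B$ and $\int_Bu_s\ge\mu(B)/2$, the set $B\cap\{u_s\ge1/4\}$ has measure at least $c\mu(B)$. The values of $v_s$ on this set exceed its values on $\{u_s<\eps\}$ by at least $\log(1/(8\eps))$. So \eqref{e:log} yields
\[
\int_I\mu(B\cap\{u_s<\eps\})\,ds\le Ct\mu(B)\frac{\log(1/\eps)}{\log^2(1/(8\eps))}\le\frac14|I|\,\mu(B)
\]
for a small constant $\eps$. The same argument applies to $p(s,y,\cdot)$, and $s\mapsto t-s$ preserves $I$. Hence, on at least half of $I\times B$, both $p(s,x,z)$ and $p(t-s,y,z)$ are at least $\eps/\mu(B)$. We conclude that
\[
p(t,x,y)=\frac1{|I|}\int_I\int p(s,x,z)\,p(t-s,y,z)\,dz\,ds\ge\frac{\eps^2}{2\mu(B)} .\qedhere
\]
\end{proof}

The remaining lower bounds follow from the usual one-jump and chaining arguments.

\begin{lemma}\label{l:low}
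Assume $\J_\psi$, $\Sv_\Phi$ and $\PI(\Phi)$. Then \eqref{e:low} holds with $\eta=1$. If $\Ch(A)$ also holds, then for all integers $n\ge1$ and $r=d(x,y)>0$,
\begin{equation}\label{e:chain}
p(t,x,y)\ge e^{-Cn}/V(x,R_t)\qquad\text{whenever }\ \Phi(r/(2n))\le t/n .
\end{equation}
\end{lemma}

\begin{proof}
Write $R=R_t$, and fix $K\ge1$ with $\pi(KR_t,t)\le1/2$ for all $t$. For $r\le4KR$, \eqref{e:low} follows from Proposition \ref{p:nl}. For $r>4KR$, let $\tau=\tau_{B(x,KR)}$. By the strong Markov property, Proposition \ref{p:nl} and (F1),
\begin{align*}
p(t,x,y)&\ge\bE^x\big[p(t-\tau,X_\tau,y);\,\tau\le t/2,\ X_\tau\in B(y,R)\big]\\
&\ge\frac c{V(y,R)}\,\bE^x\int_0^{\tau\wedge(t/2)}\!\!\int_{B(y,R)}J(X_s,z)\,dz\,ds\ge c\,tj(x,r).
\end{align*}

For \eqref{e:chain}, let $\rho=R_{t/n}\ge r/(2n)$, and take a chain $z_0,\dots,z_n$ from $x$ to $y$ with steps at most $2A\rho$. By Proposition \ref{p:nl}, $p(t/n,\xi,\xi')\ge c/V(z_i,\rho)$ for $\xi\in B(z_i,\rho)$ and $\xi'\in B(z_{i+1},\rho)$. Integration over the intermediate balls gives $p(t,x,y)\ge c^n/V(x,\rho)\ge c^n/V(x,R)$.
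\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3}]
The upper bounds follow from Lemma \ref{l:ES}, Proposition \ref{p:on} and Theorem \ref{t:1}. In view of \eqref{e:low}, it remains to bound $p$ from below by the exponential term when $r>R_t$.

In case (i), let $n=\lfloor\Phi_1(r,t)\rfloor+1$; there is nothing to prove if this is infinite. Taking $s=r/(2n)$ in the definition of $\Phi_1$ gives $2n-t/\Phi(s)<n$. Thus $\Phi(s)<t/n$, and \eqref{e:chain} applies.

In case (ii), let $n=\lfloor\wt\Phi_1(r,t)\rfloor+1$ and $s=r/(2n)$, so that $\wt\Phi(s)<t/n$. If $s\ge a$, then $\wt\Phi(s)=\Phi(s)$ and \eqref{e:chain} applies. If $s<a$, then $\wt\Phi_1(r,t)\ge r/(2a)-1$. Since $t\ge T$ and $r>R_t\ge R_T$, we then have
\[
\frac{e^{-\wt\Phi_1(r,t)}}{V(x,R_t)}\le\frac{Cr^{-d_2-\beta_2}}{V(x,R_t)}\le Ctj(x,r)\le Cp(t,x,y).\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems \ref{t:2} and \ref{t:4}}

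We turn to the converse implications. Let $\varphi$ be positive and non-decreasing, let it satisfy $U(\delta_2)$, and let $R=\varphi^{-1}(t)\in(0,\infty)$. Since $\varphi(R/2)\le t$, for each $c>0$ we have
\begin{equation}\label{e:exp}
\frac{e^{-cr/R}}{V(x,R)}\le\frac{C}{V(x,r)}\Big(\frac Rr\Big)^{2\delta_2}\le\frac C{V(x,r)}\Big(\frac t{\varphi(r)}\Big)^2,\qquad r\ge R .
\end{equation}
This controls all our exponential terms, because $\Phi_1(r,t)\ge r/R_t-C$ and $F_1(r,F(R))\ge r/R-1$. In particular, $\UHK(\Phi,\psi)$ implies $\UHK(\Phi)$.

\begin{lemma}\label{l:conv}
$\UHK(\Phi,\psi)$ implies $\J_{\psi,\le}$. Each of $\HK(\Phi,\psi)$ and $\GHK(\varphi,\psi)$ implies $\J_\psi$. The bound \eqref{e:low} implies that $X$ is conservative.
\end{lemma}

\begin{proof}
If $f,g\in\sF\cap C_c(M)$ have disjoint supports, then $t^{-1}\la P_tf,g\ra\to-\sE(f,g)=2\iint f(x)g(y)J(dx,dy)$ as $t\to0$. By regularity,
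\begin{equation}\label{e:vague}
(2t)^{-1}p(t,x,y)\,dx\,dy\longrightarrow J(dx,dy)\quad\text{vaguely off the diagonal.}
\end{equation}
As $t\to0$ we have $\varphi^{-1}(t)\to0$ and $R_t\to0$. By \eqref{e:exp} the exponential terms are $O(t^2)$, locally uniformly off the diagonal. So the bounds on $p/t$ pass to the limit. This proves the first two assertions, after a change of the density of $J$ on a null set.

By \eqref{e:low}, $P_t1\ge c$ for all $t$, so $\bP^z(\zeta=\infty)\ge c$ on $M_0$. Let $\tau_n=\tau_{B(x,n)}$, which increases to $\zeta$. By (F2) and the strong Markov property, the conditional probability of $\{\zeta=\infty\}$ given the past at $\tau_n$ is at least $c$. L\'evy's zero-one law now gives $\1_{\{\zeta=\infty\}}\ge c$ almost surely.
\end{proof}

The next lemma will be applied to $X$ here and to the diffusion $Z$ in Section \ref{s:diff}. Part (ii) is a discrete-time form of an argument of Kusuoka and Stroock \cite{KS}. Its last step is the Markov type inequality for the real line \cite{Ball}.

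\begin{lemma}\label{l:PI}
Let $\Psi$ have weak scaling, and let $Y$ be a conservative symmetric Hunt process whose heat kernel $k$ satisfies $\UHK(\Psi)$.

{\rm(i)} The exit times of $Y$ satisfy $\bP^x(\tau_{B(x,r)}\le t)\le Ct/\Psi(r)$.

{\rm(ii)} Suppose also that $k(t,x,y)\ge c/V(x,\Psi^{-1}(t))$ for $d(x,y)\le\eta\Psi^{-1}(t)$. Then there is $\kappa\ge2$ such that, for all balls $B$ of radius $r$, all $0<s\le\Psi(r)$ and all $f\in L^2$,
\begin{equation}\label{e:PIs}
\int_B(f-\bar f_B)^2d\mu\le C\frac{\Psi(r)}s\iint_{\kappa B\times\kappa B}(f(x)-f(y))^2k(s,x,y)\,dx\,dy .
\end{equation}
\end{lemma}

\begin{proof}
(i) By \eqref{e:tail}, $\bP^z(d(z,Y_s)\ge r/2)\le Ct/\Psi(r)$ for $s\le t$. If $\tau=\tau_{B(x,r)}\le t$, then $d(x,Y_t)\ge r/2$ or $d(Y_\tau,Y_t)\ge r/2$. Now use the strong Markov property.

(ii) Choose a multiple $t=ns$ of $s$ with $t\asymp\Psi(r)$ and $\eta\Psi^{-1}(t)\ge2r$. Let $U=\kappa B$. By \eqref{e:split} with $D=M$ and $U'=U$, and by (i), the kernel of $Y$ killed on leaving $U$ satisfies
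\[
k^U(2t,x,y)\ge\frac c{\mu(B)}-\frac{Ct}{\Psi(\kappa r/2)\,\mu(B)}\ge\frac c{2\mu(B)}\qquad\text{for a.e.\ }x,y\in B,
\]
if $\kappa$ is a large constant. The formula $\Pi f(x):=f(x)+\int_U(f(y)-f(x))k(s,x,y)\,dy$ defines a symmetric Markov operator on $L^2(U)$. It dominates the kernel $k^U(s,\cdot,\cdot)$, so $\Pi^{2n}$ dominates $k^U(2t,\cdot,\cdot)$. Since $1-\xi^{2n}\le2n(1-\xi)$ on $[-1,1]$, the spectral theorem in $L^2(U)$ gives
\[
c\int_B(f-\bar f_B)^2d\mu\le\la f-\Pi^{2n}f,f\ra\le2n\la f-\Pi f,f\ra=n\iint_{U\times U}(f(x)-f(y))^2k(s,x,y)\,dx\,dy .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}]
$(1)\Rightarrow(2)$ follows from \eqref{e:exp} and Lemma \ref{l:conv}. Under (2), Lemma \ref{l:PI}(i) gives $\Sv_\Phi$, and then Lemma \ref{l:ES} gives (3). Finally, $(3)\Rightarrow(1)$ follows from Theorem \ref{t:1} and Lemmas \ref{l:ES} and \ref{l:cross}.
\end{proof}

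\begin{proof}[Proof of Theorem \ref{t:4}]
Assume (1). By \eqref{e:exp} and Lemma \ref{l:conv}, everything in (2) holds except possibly $\PI(\Phi)$, and \eqref{e:PIs} holds for $k=p$ and $\Psi=\Phi$. Let $f\in\sF\cap C_c(M)$, and let $S$ be the closure of $\kappa B$. The measure $(2s)^{-1}(f(x)-f(y))^2p(s,x,y)\,dx\,dy$ has total mass $s^{-1}\la f-P_sf,f\ra\le\sE(f)$. By \eqref{e:vague}, its mass outside $S\times S$ has lower limit at least $\sE(f)-\sE_S(f)$ as $s\to0$. So its mass on $S\times S$ has upper limit at most $\sE_S(f)\le\sE_{2\kappa B}(f)$. Letting $s\to0$ in \eqref{e:PIs} gives $\PI(\Phi)$ for such $f$, and by density for all $f\in\sF$. Thus (2) holds.

$(2)\Rightarrow(3)$ follows from Theorem \ref{t:2}. The implication $(3)\Rightarrow(1)$ follows from Lemma \ref{l:ES}, Proposition \ref{p:on}, Theorem \ref{t:1} and Lemma \ref{l:low}. Under $\Ch(A)$, $(3)\Rightarrow(4)$ is Theorem \ref{t:3}. Finally $(4)\Rightarrow(1)$, because $tj(x,r)\le C/V(x,R_t)$ for $r>R_t$, while for $r\le R_t$ we have $\Phi_1(r,t)\le1\vee\sup_{\xi\ge1}(\xi-c\xi^{\alpha_1})<\infty$.
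\end{proof}

\section{Heat kernel estimates on spaces with a sub-Gaussian diffusion}\label{s:diff}

\emph{Throughout this section we assume $\RVD(d_1)$ and $\Diff(F)$.} Our task is to derive $\PI(\Phi)$ and $\Sv_\Phi$ from $\J_\psi$. Let $Q_s$ be the semigroup of $Z$. Since $F_1(r,s)\ge r/F^{-1}(s)-C$, we have
\begin{equation}\label{e:mom}
q(s,x,y)\le\frac{Ce^{-c\,d(x,y)/F^{-1}(s)}}{V(x,F^{-1}(s))},\qquad\text{and hence}\qquad \bE^x[d(x,Z_s)^2]\le CF^{-1}(s)^2 .
\end{equation}
For $f\in L^2$ put
\[
I_s(f):=\iint(f(x)-f(y))^2q(s,x,y)\,dx\,dy=2\la f-Q_sf,f\ra .
\]
By the spectral theorem, $I_s(f)/s$ is non-increasing in $s$.

\subsection{The scale function and $\PI(\Phi)$}

As in \cite{BKKL}, we compare $J$ with a mixture of the kernels $q(s,\cdot,\cdot)$, but we do not need the subordinate process itself. Let
\[
\nu(ds):=\frac{ds}{s\,\psi(F^{-1}(s))} .
\]
Then $\nu([F(r),F(2r)])\le C/\psi(r)$. From \eqref{e:Phi} and a dyadic sum we get
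\begin{equation}\label{e:nu}
\int_0^{F(r)}\frac s{F(r)}\,\nu(ds)=\frac1{\Phi(r)},\qquad
\int_{F(r)}^\infty\Big(\frac{F^{-1}(s)}r\Big)^\theta\nu(ds)\le\frac {C_\theta}{\psi(r)}\quad(0\le\theta<\beta_1).
\end{equation}
The next lemma is known: see \cite{GHL03,Mu20} for (i), and \cite{BKKL,LM} for (ii) and (iii). We include short proofs.

\begin{lemma}\label{l:basic}
{\rm(i)} $F$ satisfies $L(2)$.

{\rm(ii)} If the integral in \eqref{e:Phi} is finite, then $\Phi$ has weak scaling, $\Phi\le\psi$, and $\Phi/F$ is non-increasing.

{\rm(iii)} Under $\J_\psi$ this integral is finite, and
\begin{equation}\label{e:mix}
J(x,y)\asymp\int_0^\infty q(s,x,y)\,\nu(ds),\qquad\text{so that}\qquad \sE(f)\asymp\int_0^\infty I_s(f)\,\nu(ds).
\end{equation}
\end{lemma}

\begin{proof}
(i) Let $r\le R$ and $f=(1-d(x_0,\cdot)/R)_+$. By \eqref{e:mom}, $I_{F(r)}(f)\le CV(x_0,R)(r/R)^2$. By $\RVD(d_1)$, for a large constant $K$,
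\[
I_{F(KR)}(f)\ge2\|f\|_2^2-C\frac{V(x_0,R)^2}{V(x_0,KR)}\ge cV(x_0,R).
\]
The monotonicity of $I_s(f)/s$ gives $F(r)/F(KR)\le C(r/R)^2$.

(ii) By \eqref{e:Phi}, $F/\Phi$ is non-decreasing and $1/\Phi(r)=\int_0^1\psi(F^{-1}(uF(r)))^{-1}du$. The assertions follow, since $\psi\circ F^{-1}$ and $F$ have weak scaling.

(iii) Let $r=d(x,y)$. The interval $[F(r),2F(r)]$ contributes at least $cj(x,r)$ to the first integral in \eqref{e:mix}. For $i\in\mathbb Z$ and $s\in[F(2^ir),F(2^{i+1}r)]$, \eqref{e:mom} gives $q(s,x,y)\le C(1\wedge2^{i(\beta_2+1)})/V(x,r)$. This interval has $\nu$-measure at most $C/\psi(2^ir)$, and the sum over $i$ is at most $Cj(x,r)$. This proves \eqref{e:mix}. By the monotonicity of $I_s(f)/s$,
\begin{equation}\label{e:pseudo}
I_T(f)\int_0^T\frac sT\,\nu(ds)\le C\sE(f),\qquad T>0,\ f\in L^2 .
\end{equation}
Take $0\ne f\in\sF\cap C_c(M)$. As $I_T(f)\to2\|f\|_2^2>0$ when $T\to\infty$, the integral is finite.
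\end{proof}

From now on $\Phi$ is the function in \eqref{e:Phi}.

\begin{prop}\label{p:PI}
$\J_\psi$ implies $\PI(\Phi)$.
\end{prop}

\begin{proof}
By $\Diff(F)$, \eqref{e:mom} and \eqref{e:exp}, Lemma \ref{l:PI}(ii) applies to $Z$ with $\Psi=F$. Multiply \eqref{e:PIs} by $s/F(r)$, integrate against $\nu$ over $(0,F(r))$, and use \eqref{e:nu} and \eqref{e:mix}.
\end{proof}

\subsection{The survival estimate}

The point of the next lemma is the small factor $(\rho/r)^\theta$ in \eqref{e:trace}.

\begin{lemma}\label{l:cut}
Assume $\J_\psi$ and \eqref{e:dom}. There are $K>1$ and $\theta>0$ such that for every ball $B=B(x_0,r)$, with $D=3KB$, there is $\chi\in\sF_D$ with the following properties. We have $0\le\chi\le1$, $\chi\ge1/4$ on $B$, and $\sE(\chi)\le C\mu(D)/\Phi(r)$. Moreover, $\Gamma(x):=\int(\chi(x)-\chi(y))^2J(x,y)\,dy$ satisfies
\begin{equation}\label{e:trace}
\int g^2\,\Gamma\,d\mu\le C\Big(\frac\rho r\Big)^\theta\Big(\sE(g)+\frac{\|g\|_2^2}{\Phi(\rho)}\Big),\qquad g\in\sF,\ 0<\rho\le r .
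\end{equation}
\end{lemma}

\begin{proof}
For bounded $f$, let $A_\sigma f:=\sigma^{-1}\int_0^\sigma Q_vf\,dv$. Then $(Q_s-1)A_\sigma f=\sigma^{-1}\int_0^sQ_v(Q_\sigma f-f)\,dv$, so in the supremum norm
\begin{equation}\label{e:avg}
\|(Q_s-1)A_\sigma f\|_\infty\le\frac s\sigma\|Q_\sigma f-f\|_\infty .
\end{equation}
Let $T=F(r)$ and $u=A_T\1_{KB}$, so that $\|Q_su-u\|_\infty\le s/T$. By \eqref{e:mom} and Chebyshev's inequality, we can fix $K$ such that $u\ge3/4$ on $B$ and $u\le1/4$ off $2KB$. Define $\chi:=(u-1/2)_+$.

\emph{Step 1: H\"older continuity.} For $\theta\in(0,1)$ and $\eps>0$, let
\[
L:=\sup_{x,y}\frac{|u(x)-u(y)|}{(d(x,y)+\eps)^\theta}<\infty .
\]
Given $x,y$, put $\rho=d(x,y)+\eps$ and $s=F(2\rho)$. Both $q(s,x,\cdot)$ and $q(s,y,\cdot)$ are at least $c_0/V(x,\rho)$ on $B(x,\rho)$, for a constant $c_0\in(0,1)$. So these two laws have a coupling $(\xi,\xi')$ with $\bP(\xi\ne\xi')\le1-c_0$. By \eqref{e:mom}, $\bE[d(\xi,\xi')+\eps]\le C\rho$. H\"older's inequality gives
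\[
|Q_su(x)-Q_su(y)|\le L\,\bE\big[(d(\xi,\xi')+\eps)^\theta;\,\xi\ne\xi'\big]\le L(C\rho)^\theta(1-c_0)^{1-\theta}\le\Big(1-\frac{c_0}2\Big)L\rho^\theta,
\]
once we fix $\theta<1\wedge\beta_1$ small enough. If $\rho\le r$, then $\|Q_su-u\|_\infty\le s/T\le C(\rho/r)^\theta$. If $\rho>r$, then $|u(x)-u(y)|\le(\rho/r)^\theta$. Thus $L\le(1-c_0/2)L+Cr^{-\theta}$. Solving for $L$ and letting $\eps\to0$, we obtain
\begin{equation}\label{e:holder}
|\chi(x)-\chi(y)|\le C(d(x,y)/r)^\theta .
\end{equation}

\emph{Step 2: the energy.} By Jensen's inequality, $Q_s\chi\ge(Q_su-1/2)_+\ge\chi-s/T$. Hence $I_s(\chi)\le2\mu(D)(1\wedge s/T)$, and $\sE(\chi)\le C\mu(D)/\Phi(r)$ by \eqref{e:nu} and \eqref{e:mix}. So $\chi\in\sF$ by \eqref{e:dom}. As $\chi\in C_c(D)$, we have $\chi\in\sF_D$.

\emph{Step 3: proof of \eqref{e:trace}.} Put $\sigma=F(\rho)$, $\omega=(\rho/r)^\theta$ and $\gamma_s(x):=\int(\chi(x)-\chi(y))^2q(s,x,y)\,dy$. Then $\Gamma\le C\int_0^\infty\gamma_s\,\nu(ds)$. By \eqref{e:holder} and \eqref{e:mom},
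\begin{equation}\label{e:gam}
\|\gamma_s\|_\infty+\|Q_s\chi^2-\chi^2\|_\infty\le C_1(F^{-1}(s)/r)^\theta .
\end{equation}
By \eqref{e:nu}, this gives $\int_\sigma^\infty\gamma_s\,\nu(ds)\le C\omega/\psi(\rho)\le C\omega/\Phi(\rho)$.

For $s<\sigma$ we use the function
\[
h:=2C_1\omega+A_\sigma\chi^2-\chi^2,
\]
which lies between $C_1\omega$ and $3C_1\omega$ by \eqref{e:gam}. By Step 2, \eqref{e:avg}, \eqref{e:gam} and $\sigma/T\le C\omega$,
\[
\gamma_s=Q_s\chi^2-\chi^2+2\chi(\chi-Q_s\chi)\le(h-Q_sh)+(Q_s-1)A_\sigma\chi^2+\frac{2s}T\le(h-Q_sh)+C\omega\frac s\sigma .
\]
The symmetry of $q$ and \eqref{e:picone} give $\la h-Q_sh,g^2/h\ra\le\frac12I_s(g)$. Since $\gamma_s\ge0$, it follows that
\[
\int g^2\gamma_s\,d\mu\le3C_1\omega\int\frac{g^2}h\gamma_s\,d\mu\le C\omega\Big(I_s(g)+\frac s\sigma\|g\|_2^2\Big).
\]
Integrate against $\nu$ over $(0,\sigma)$, and use \eqref{e:nu} and \eqref{e:mix}.
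\end{proof}

\begin{prop}\label{p:S}
$\J_\psi$ and \eqref{e:dom} imply $\Sv_\Phi$.
\end{prop}

\begin{proof}
Let $x_0\in M_0$, let $B,D,\chi,\Gamma$ be as in Lemma \ref{l:cut}, and put $\lambda=1/\Phi(r)$. By Proposition \ref{p:PI}, Lemma \ref{l:nash} is available. Suppose that $g\in\sF_D$ and $\mu(g\ne0)\le v\mu(D)$, so that $\|g\|_1^2\le v\mu(D)\|g\|_2^2$. If $v$ is at most a small constant $v_0$, we can choose $\rho\le r$ with $(\rho/r)^{d_2}\asymp v$ such that the last term of \eqref{e:nash}, for the ball $D$, is at most $\frac12\|g\|_2^2$. Then $\|g\|_2^2\le C\Phi(\rho)\sE(g)$, and \eqref{e:trace} becomes
\begin{equation}\label{e:small}
\int g^2\,\Gamma\,d\mu\le Cv^{\theta/d_2}\sE(g).
\end{equation}

Let $h$ be a bounded probability density on $B$, and let $G:=U^D_\lambda h$. Define $\eps>0$ by
\[
\eps^2:=\lambda\int G\,d\mu=\int h(x)\,\bE^x[1-e^{-\lambda\tau_D}]\,dx .
\]
We claim that $\eps\ge c$, and we may assume that $2\eps\le v_0$. For $i\ge-1$ set
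\[
a_i:=\frac{2^i\eps}{\lambda\mu(D)},\qquad G_i:=(G-a_i)_+\wedge a_i\in\sF_D .
\]
Then $G=G\wedge a_0+\sum_{i\ge0}G_i$, where the sum is finite because $G$ is bounded. By Markov's inequality, $\mu(G>a_i)\le2^{-i}\eps\mu(D)$. Since $G_i$ is a non-decreasing $1$-Lipschitz function of $G$, (F3) gives
\[
\sE(G_i)\le\sE(G,G_i)\le\la h,G_i\ra\le a_i .
\]
In the same way $\sE(G\wedge a_0)\le a_0$, and so $\sE(\chi,G\wedge a_0)^2\le a_0\sE(\chi)\le C\eps$.

Let $i\ge0$. The difference $G_i(x)-G_i(y)$ vanishes unless $x$ or $y$ lies in $\{G>a_i\}$, and on this set $G_{i-1}=a_i/2$. By the Cauchy--Schwarz inequality and \eqref{e:small},
\[
\sE(\chi,G_i)^2\le2a_i\int_{\{G>a_i\}}\Gamma\,d\mu\le\frac8{a_i}\int G_{i-1}^2\,\Gamma\,d\mu\le C(2^{-i}\eps)^{\theta/d_2}.
\]
Summing over $i$, we arrive at
\[
\frac14\le\la\chi,h\ra=\lambda\la\chi,G\ra+\sE(\chi,G)\le\eps^2+C\eps^{1/2}+C\eps^{\theta/(2d_2)},
\]
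which proves the claim.

Since $h$ is arbitrary, $f(x):=\bE^x[1-e^{-\lambda\tau_D}]\ge c$ for a.e.\ $x\in B$. By Lemma \ref{l:nash}, $X_s$ has a density under $\bP^{x_0}$. Therefore
\[
f(x_0)\ge\bE^{x_0}[f(X_s);\,s<\tau_B]\ge c\,\bP^{x_0}(s<\tau_B)\to c\qquad(s\to0).
\]
The radius of $D$ is $3Kr$, and $\Phi(3Kr)\asymp1/\lambda$. By the concavity of $\xi\mapsto1-e^{-\xi}$, this is $\Sv_\Phi$.
\end{proof}

\subsection{Proof of Theorem \ref{t:5}}

\begin{proof}[Proof of Theorem \ref{t:5}]
$(3)\Rightarrow(2)$ follows from Lemma \ref{l:basic}(ii), and $(2)\Rightarrow(1)$ from Lemma \ref{l:conv}.

Assume (1). Propositions \ref{p:PI} and \ref{p:S} give $\PI(\Phi)$ and $\Sv_\Phi$. Then Proposition \ref{p:on} gives $\UHKD(\Phi)$, and Lemma \ref{l:low} gives \eqref{e:low}. By Lemma \ref{l:basic}(i) and (ii),
\[
\frac t{\Phi(\rho)}\le C\frac{\Phi(R_t)}{\Phi(\rho)}\le C\frac{F(R_t)}{F(\rho)}\le C\Big(\frac s\rho\Big)^2\frac{F(R_t)}{F(s)},\qquad0<s\le\rho\le R_t .
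\]
So Proposition \ref{p:off} applies with $w=F(R_t)/F$, for which $W(r)=F_1(r,F(R_t))$. This proves (3).

By Lemma \ref{l:ES}, (1) also implies $\E_\Phi$. Thus (1) is equivalent to condition (3) of Theorem \ref{t:4}, and the last assertion follows from that theorem.
\end{proof}

\begin{remark}\label{r:domain}
The convention \eqref{e:dom} was used only to know that $\chi\in\sF$ in Lemma \ref{l:cut}. It is necessary for the conclusion. Indeed, suppose that $\GHK(\Phi,\psi)$ holds for a regular Dirichlet form $(\sE,\sF)$. By Lemma \ref{l:conv}, $\J_\psi$ holds and $X$ is conservative. By \eqref{e:pseudo} and the lower bound in $\Diff(F)$, every $f\in L^2$ satisfies
\[
\iint_{\{d(x,y)\le\rho\}}\frac{(f(x)-f(y))^2}{V(x,\rho)}\,dx\,dy\le CI_{F(\rho)}(f)\le C\Phi(\rho)\sE(f),\qquad\rho>0 .
\]
Also $p(t,x,y)\le CtJ(x,y)+CV(x,R_t)^{-1}e^{-c\,d(x,y)/R_t}$. Summing over $\rho=2^iR_t$, $i\ge0$, we get
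\[
2\la f-P_tf,f\ra=\iint(f(x)-f(y))^2p(t,x,y)\,dx\,dy\le Ct\,\sE(f).
\]
Hence $\sE(f)<\infty$ implies $f\in\sF$, which is \eqref{e:dom}.

On the other hand, \eqref{e:dom} does not follow from $\J_\psi$ and regularity. For $\alpha\in[1,2)$, the form of the symmetric $\alpha$-stable process on $\mathbb R$ restricts to a regular Dirichlet form on a strictly smaller domain \cite[Theorem 1.1]{QYZ}. Such a form satisfies (1) of Theorem \ref{t:5} with $\psi(r)=r^\alpha$, but not (3). Theorems \ref{t:1}--\ref{t:4} need no convention on the domain.
\end{remark}

\begin{thebibliography}{99}

\bibitem{An} R. Anttila, An approach to sub-Gaussian heat kernel estimates via analysis on metric spaces, arXiv:2509.04155.

\bibitem{BKKL1} J. Bae, J. Kang, P. Kim and J. Lee, Heat kernel estimates for symmetric jump processes with mixed polynomial growths, \emph{Ann. Probab.} 47 (2019).

\bibitem{BKKL} J. Bae, J. Kang, P. Kim and J. Lee, Heat kernel estimates and their stabilities for symmetric jump processes with general mixed polynomial growths on metric measure spaces, arXiv:1904.10189.

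\bibitem{Ball} K. Ball, Markov chains, Riesz transforms and Lipschitz maps, \emph{Geom. Funct. Anal.} 2 (1992).

\bibitem{Ba} M. T. Barlow, Diffusions on fractals, in \emph{Lecture Notes in Math.} 1690, Springer, 1998.

\bibitem{BB04} M. T. Barlow and R. F. Bass, Stability of parabolic Harnack inequalities, \emph{Trans. Amer. Math. Soc.} 356 (2004).

\bibitem{BBCK} M. T. Barlow, R. F. Bass, Z.-Q. Chen and M. Kassmann, Non-local Dirichlet forms and symmetric jump processes, \emph{Trans. Amer. Math. Soc.} 361 (2009).

\bibitem{BGK} M. T. Barlow, A. Grigor'yan and T. Kumagai, Heat kernel upper bounds for jump processes and the first exit time, \emph{J. Reine Angew. Math.} 626 (2009).

\bibitem{CK08} Z.-Q. Chen and T. Kumagai, Heat kernel estimates for jump processes of mixed types on metric measure spaces, \emph{Probab. Theory Related Fields} 140 (2008).

\bibitem{CKW1} Z.-Q. Chen, T. Kumagai and J. Wang, Stability of heat kernel estimates for symmetric non-local Dirichlet forms, \emph{Mem. Amer. Math. Soc.} 271 (2021).

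\bibitem{CKW2} Z.-Q. Chen, T. Kumagai and J. Wang, Stability of parabolic Harnack inequalities for symmetric non-local Dirichlet forms, \emph{J. Eur. Math. Soc.} 22 (2020).

\bibitem{CKW3} Z.-Q. Chen, T. Kumagai and J. Wang, Heat kernel estimates for general symmetric pure jump Dirichlet forms, arXiv:1908.07655.

\bibitem{DKP} A. Di Castro, T. Kuusi and G. Palatucci, Local behavior of fractional $p$-minimizers, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 33 (2016).

\bibitem{FS} E. B. Fabes and D. W. Stroock, A new proof of Moser's parabolic Harnack inequality using the old ideas of Nash, \emph{Arch. Rational Mech. Anal.} 96 (1986).

\bibitem{Fi} P. J. Fitzsimmons, Hardy's inequality for Dirichlet forms, \emph{J. Math. Anal. Appl.} 250 (2000).

\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda, \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed., de Gruyter, 2011.

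\bibitem{GHH18} A. Grigor'yan, E. Hu and J. Hu, Two-sided estimates of heat kernels of jump type Dirichlet forms, \emph{Adv. Math.} 330 (2018).

\bibitem{GHH} A. Grigor'yan, E. Hu and J. Hu, Tail estimates and off-diagonal upper bounds of the heat kernel, preprint.

\bibitem{GHL03} A. Grigor'yan, J. Hu and K.-S. Lau, Heat kernels on metric measure spaces and an application to semilinear elliptic equations, \emph{Trans. Amer. Math. Soc.} 355 (2003).

\bibitem{GHL14} A. Grigor'yan, J. Hu and K.-S. Lau, Estimates of heat kernels for non-local regular Dirichlet forms, \emph{Trans. Amer. Math. Soc.} 366 (2014).

\bibitem{Ki} J. Kigami, Local Nash inequality and inhomogeneity of heat kernels, \emph{Proc. London Math. Soc.} 89 (2004).

\bibitem{KS} S. Kusuoka and D. Stroock, Applications of the Malliavin calculus, Part III, \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 34 (1987).

\bibitem{LM} G. Liu and M. Murugan, On the comparison between jump processes and subordinated diffusions, arXiv:2109.10482.

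\bibitem{Mi} A. Mimica, Heat kernel estimates for subordinate Brownian motions, \emph{Proc. London Math. Soc.} 113 (2016).

\bibitem{Mu18} M. Murugan, A note on heat kernel estimates, resistance bounds and Poincar\'e inequality, arXiv:1809.00767.

\bibitem{Mu20} M. Murugan, On the length of chains in a metric space, \emph{J. Funct. Anal.} 279 (2020).

\bibitem{Mu26} M. Murugan, A simplified characterization of stable-like heat kernel estimates, arXiv:2602.06388.

\bibitem{Na} J. Nash, Continuity of solutions of parabolic and elliptic equations, \emph{Amer. J. Math.} 80 (1958).

\bibitem{QYZ} D. Qian, J. Ying and Y. Zheng, Regular subspaces of symmetric stable processes, arXiv:2207.09166.

\bibitem{St} G. Stampacchia, Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus, \emph{Ann. Inst. Fourier} 15 (1965).

\end{thebibliography}

\end{document}
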